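\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Shioda--Inose structures of order 3 via the norm map]{Generalized Shioda--Inose structures of order 3 via the norm map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garbagnati and Prieto-Monta\~nez characterized the projective K3 surfaces which admit a generalized Shioda--Inose structure of order 3. We give a short proof of their theorem. It rests on one formula, valid for K3 surfaces and for tori alike, which expresses the transcendental lattice of a cyclic symplectic quotient in terms of the norm map. The proof needs no Kummer lattice and no description of the full cohomology lattice of the quotients, and it covers Morrison's theorem on involutions at the same time.
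\end{abstract}
\maketitle

\section*{Introduction}

A K3 surface can be birational both to the quotient of an Abelian surface $A$ and to the quotient of another K3 surface $X$ by a symplectic automorphism of order $n$. When moreover the transcendental lattices $T_A$ and $T_X$ are isometric, one speaks of a Shioda--Inose structure of order $n$. For $n=2$ these structures were found by Shioda and Inose \cite{SI} in Picard number 20, and Morrison \cite{Mo} determined all the projective K3 surfaces which admit one. \"Onsiper and Sert\"oz \cite{OS} considered other groups of automorphisms. The analogue of Morrison's theorem for $n=3$ is the following result of Garbagnati and Prieto-Monta\~nez, of which an exposition can be found in \cite{R}. The lattice $(E_6(-1)^{\oplus 3})'$ is recalled in Definition \ref{def: lattices}.

\begin{theorem}[{\cite[Theorem 0.1]{GP2}}]\label{thm: intro}
For a projective K3 surface $X$ the following conditions are equivalent:
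\begin{enumerate}
\item $X$ admits a generalized Shioda--Inose structure of order 3;
\item $T_X$ embeds primitively in $U\oplus A_2$;
\item $(E_6(-1)^{\oplus 3})'$ embeds primitively in $NS(X)$;
\item there are an embedding $(E_6(-1)^{\oplus 3})'\hookrightarrow NS(X)$ and an automorphism $\sigma_X$ of order 3 such that $\sigma_X^*$ permutes cyclically the three copies of $E_6(-1)$.
\end{enumerate}
These K3 surfaces form a family with countably many components, each of dimension 1, and all of them admit a Shioda--Inose structure of order 2 as well.
\end{theorem}

The substantial point is to deduce (1) from the lattice conditions. The proof in \cite{GP2} follows Morrison's plan. It obtains $\sigma_X$ by locating the Coxeter--Todd lattice in $NS(X)$. For the minimal resolution $Y$ of $X/\sigma_X$ it takes from \cite{GP1} a description of $H^2(Y,\Z)$ by gluing vectors, and finds in $NS(Y)$ a lattice of rank 18 in the genus of the generalized Kummer lattice. It exchanges the two lattices and applies Bertin's criterion \cite{Be} to write $Y$ as a generalized Kummer surface $Km_3(A)$. Finally it recovers $T_A$ from Barth's computation \cite{Ba} of the push-forward from $A$ to $Km_3(A)$.

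We use none of these results. Instead of recognizing $Y$ as a generalized Kummer surface and then identifying the torus, we construct $(A,\sigma_A)$ from the period of $X$ by linear algebra, and we compare the two quotients. Let $S$ be a K3 surface or a torus, $\sigma$ a symplectic automorphism of order 3, and suppose that the minimal resolution $Y$ of $S/\sigma$ is a K3 surface. The vanishing of two homology groups of $\Z/3\Z$ gives a Hodge isometry
\[
T_Y(3)\simeq T_S\cap(1+\sigma^*+\sigma^{*2})H^2(S,\Z)
\]
(Proposition \ref{prop: norm}). For $S=X$ and for $S=A$ the right hand side turns out to be $T_X\cap 3(U\oplus A_2)^*$, so the two resolved quotients are isomorphic by the Torelli theorem. The argument is the same for involutions. We therefore treat the orders 2 and 3 together, and the last assertion of Theorem \ref{thm: intro} is obtained without quoting Morrison's theorem.

Several ingredients come from earlier work. The model of the K3 lattice with its isometry of order 3 is the one of \cite{GP1}, and the passage from an isometry to an automorphism is the argument of Nikulin \cite{N1} used in \cite{Mo}. The invariant lattice of a torus is known from \cite{Fu} and \cite{Ba}, and the construction of a torus from its period is Shioda's \cite{Sh}. Studying the quotient through the unramified covering away from the fixed points is also an idea of Nikulin \cite{N1}, developed by Garbagnati \cite[Proposition 2.4]{G} and Whitcher \cite[Theorem 2.1]{W}; see \cite{Me} for cyclic quotients of other manifolds. For K3 surfaces, the surjectivity behind Proposition \ref{prop: norm} is dual to the cyclic case of their exact sequence. For tori, the image of the push-forward is classical in order 2 and was computed in \cite{Ba} in order 3. Our contribution is to observe that one short argument handles both kinds of surfaces, and that it makes the remaining steps of the known proof unnecessary. All these ingredients are proved below.

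Section \ref{subsec: prelim} lists the general theorems that we quote. The two automorphisms are constructed in Sections \ref{subsec: tori} and \ref{subsec: K3}, the formula is proved in Section \ref{subsec: norm}, and Theorem \ref{thm: intro} in Section \ref{subsec: SI}. In Section \ref{sec: examples} we apply the formula to the three lattices which occur in the examples of \cite{GP2}.

\section{The main theorem}

\subsection{Preliminaries}\label{subsec: prelim}
Throughout, $n\in\{2,3\}$ and tori are complex tori of dimension 2. The root lattices $A_2$, $E_6$, $E_8$ are positive definite, $U$ is the hyperbolic plane, and $\Lambda_{K3}$ is the even unimodular lattice of signature $(3,19)$. For a lattice $L$ we write $L^*\subset L\otimes\Q$ for the dual and $L(m)$ for $L$ with the form multiplied by $m$; on the other hand $mL$ is the subgroup $\{m\ell:\ell\in L\}$. A root is a vector of square $-2$. Passing to an overlattice of index $m$ divides the discriminant by $m^2$, so every embedding of a lattice of discriminant $\pm1$ or $\pm3$ is primitive. We put
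\[
L_2:=U^{\oplus3},\qquad L_3:=U\oplus A_2 .
\]
The \emph{norm map} of an action of $\Z/n\Z=\langle g\rangle$ is $\nu:=1+g+\dots+g^{n-1}$. If $g$ is an isometry of a lattice $H$, then $\nu/n$ is the orthogonal projection onto $H^g\otimes\Q$. In particular $\nu$ is self-adjoint and $\nu^2=n\nu$.

\begin{theorem}[{\cite[Section 1.6, Corollary 1.13.5, Theorem 1.14.4]{N2}}]\label{thm: lattices}\
\begin{enumerate}
\item If $L$ is a primitive nondegenerate sublattice of a unimodular lattice $H$, then the orthogonal projection maps $H$ onto $L^*$, and the discriminants of $L$ and $L^\perp$ agree up to sign.
\item If $L$ is an even indefinite lattice and $L^*/L$ can be generated by $\operatorname{rank}(L)-3$ elements, then $U$ is an orthogonal summand of $L$.
\item Two primitive embeddings in $\Lambda_{K3}$ of an even lattice of signature $(2,k)$, $k\leq 8$, differ by an isometry of $\Lambda_{K3}$.
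\end{enumerate}
\end{theorem}

Let $S$ be a K3 surface or a torus, and $\omega_S$ a nonzero holomorphic 2-form on it. The transcendental lattice $T_S=NS(S)^\perp$ is the smallest primitive sublattice of $H^2(S,\Z)$ whose complexification contains $\omega_S$. The surface $S$ is projective if and only if $NS(S)$ contains a class of positive square \cite[Chapter IV, Section 6]{BHPV}, and then $T_S$ is nondegenerate of signature $(2,k)$ for some $k$.

\begin{theorem}[{see \cite[Chapters 7 and 8]{H}}]\label{thm: Torelli}\
\begin{enumerate}
\item Two K3 surfaces with Hodge isometric second cohomology are isomorphic. Every $\omega\in\Lambda_{K3}\otimes\C$ with $\omega^2=0$ and $\omega\cdot\bar\omega>0$ is the period of a marked K3 surface.
\item If $X$ is a K3 surface, a Hodge isometry of $H^2(X,\Z)$ which fixes a K\"ahler class is induced by a unique automorphism of $X$.
\item If $X$ is a projective K3 surface and a class $\kappa$ in the positive cone of $NS(X)\otimes\R$ is orthogonal to no root of $NS(X)$, then $w(\kappa)$ is a K\"ahler class for some product $w$ of reflections in roots of $NS(X)$.
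\end{enumerate}
\end{theorem}

Let $\sigma$ be an automorphism of $S$ of order $n$ which is symplectic, that is, $\sigma^*\omega_S=\omega_S$. Its fixed points are isolated and give singularities of type $A_{n-1}$ on $S/\sigma$, so $\omega_S$ induces a nowhere vanishing 2-form $\omega_Y$ on the minimal resolution $Y$. Since $b_1(Y)=\dim H^1(S,\Q)^\sigma$,
\begin{equation}\label{eq: b1}
Y\text{ is a K3 surface}\iff H^1(S,\Q)^\sigma=0 .
\end{equation}
This condition always holds if $S$ is a K3 surface.

\subsection{Tori and generalized Kummer surfaces}\label{subsec: tori}

\begin{definition}
A \emph{Kummer pair} of order $n$ is a torus $A$ with a symplectic automorphism $\sigma_A$ of order $n$ such that the minimal resolution of $A/\sigma_A$ is a K3 surface. This K3 surface is denoted by $Km_n(A)$.
\end{definition}

For $n=2$, \eqref{eq: b1} says that $\sigma_A=-1$ for a suitable origin, so $Km_2(A)$ is the usual Kummer surface.

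\begin{proposition}\label{prop: tori}\
\begin{enumerate}
\item Every Kummer pair of order $n$ satisfies $H^2(A,\Z)^{\sigma_A}\simeq L_n$.
\item Let $\omega\in L_n\otimes\C$ with $\omega^2=0$ and $\omega\cdot\bar\omega>0$. There are a Kummer pair of order $n$ and an isometry $H^2(A,\Z)^{\sigma_A}\simeq L_n$ which sends $\omega_A$ to $\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ be an automorphism of order $n$ of $V=\Z^4$ with $V^g=0$. A generator of $\bigwedge^4V$, which we call an orientation, makes $\bigwedge^2V$ a lattice isometric to $U^{\oplus3}$. We first compute its invariant sublattice. If $n=2$, then $g=-1$ and we get $L_2$. If $n=3$, then $V$ is a torsion free, hence free, module over the principal ideal domain $\Z[t]/(t^2+t+1)$. So $V$ has a basis $e_1,e_2,f_1,f_2$ with
\[
ge_1=e_2,\quad ge_2=-e_1-e_2,\quad gf_1=f_2,\quad gf_2=-f_1-f_2 .
\]
The invariant vectors $e_1\wedge e_2$ and $f_1\wedge f_2$ span a copy of $U$, whose orthogonal complement consists of the vectors $c=\sum c_{ij}\,e_i\wedge f_j$. Such a vector is invariant exactly when $c_{11}=c_{22}=c_{12}+c_{21}$. In that case, for the orientation $e_1\wedge f_1\wedge e_2\wedge f_2$,
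\[
c^2=2(c_{11}c_{22}-c_{12}c_{21})=2(c_{12}^2+c_{12}c_{21}+c_{21}^2).
\]
Thus $(\bigwedge^2V)^g$ is $U\oplus A_2$ for this orientation and $U\oplus A_2(-1)$ for the other one.

(1) By \eqref{eq: b1} this computation applies to $V=H^1(A,\Z)$. The signature $(1,3)$ is excluded, because $\operatorname{Re}\omega_A$ and $\operatorname{Im}\omega_A$ are invariant and span a positive definite plane.

(2) Take $(V,g)$ as above, oriented so that $(\bigwedge^2V)^g=L_n$. The real torus $A:=\Hom(V,\R)/\Hom(V,\Z)$ has $H^1(A,\Z)=V$ and a linear automorphism $\sigma_A$ with $\sigma_A^*=g$. Since $\omega\wedge\omega=0$, we have $\omega=\alpha\wedge\beta$ with $\alpha,\beta\in V\otimes\C$. Since $\alpha\wedge\beta\wedge\bar\alpha\wedge\bar\beta>0$, the map $(\alpha,\beta):\Hom(V,\R)\to\C^2$ is an orientation preserving isomorphism of real vector spaces. It makes $A$ a complex torus with $\omega_A=\omega$. As $g$ fixes $\alpha\wedge\beta$, it preserves the plane $\C\alpha+\C\beta$. So $\sigma_A$ is holomorphic and symplectic, and $(A,\sigma_A)$ is a Kummer pair by \eqref{eq: b1}.
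\end{proof}

\subsection{Symplectic automorphisms of K3 surfaces}\label{subsec: K3}
The discriminant groups of $A_2$ and $E_6(-1)$ have order 3. They are generated by the classes of vectors $a\in A_2^*$ and $v\in E_6(-1)^*$ with $a^2=2/3$ and $v^2=-4/3$. Let $v_1,v_2,v_3$ be the copies of $v$ corresponding to the three summands of $E_6(-1)^{\oplus3}$, and put
\[
x:=v_1+v_2+v_3,\qquad y:=a+v_1-v_2 .
\]

\begin{definition}[{see \cite{Mo}, \cite{GP1}}]\label{def: lattices}
We set
\begin{align*}
N_2&:=E_8(-1)^{\oplus2}, & \Lambda_2&:=L_2\oplus N_2,\\
N_3&:=(E_6(-1)^{\oplus3})':=E_6(-1)^{\oplus3}+\Z x, & \Lambda_3&:=(L_3\oplus N_3)+\Z y .
\end{align*}
We denote by $r$ the isometry of $\Lambda_n\otimes\Q$ which is the identity on $L_n$ and permutes cyclically the $n$ copies of $E_8(-1)$ or $E_6(-1)$.
\end{definition}

Since $x^2=-4$, $y^2=-2$ and $x\cdot y=0$, the lattices $N_3$ and $\Lambda_3$ are even. Up to sign, their discriminants are $3^3/3^2=3$ and $3^4/9^2=1$. Hence for both values of $n$ we have $\Lambda_n\simeq\Lambda_{K3}$, and the primitive sublattices $L_n$ and $N_n$ are the orthogonal complements of each other. The isometry $r$ preserves $\Lambda_n$, because $rx=x$ and $ry=y+3v_2-x$.

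\begin{lemma}\label{lem: r}
Let $\nu$ be the norm map of $r$ on $\Lambda_n$. Then:
\begin{enumerate}
\item $\ker\nu$ is contained in $N_n$ and contains no root;
\item $L_n\cap\nu\Lambda_n=nL_n^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\Lambda_n$ and $\ell\in L_n$ we have $\nu c\cdot\ell=n\,c\cdot\ell$. This gives $\ker\nu\subset N_n$ and $L_n\cap\nu\Lambda_n\subset nL_n^*$. The opposite inclusion in (2) holds because $\nu L_n=nL_n$ and, for $n=3$, $\nu y=3a$.

Let $c=(c_1,\dots,c_n)\in N_n$ be nonzero with $\sum c_i=0$. If all the $c_i$ lie in $E_8(-1)$ or $E_6(-1)$, then $c^2\leq-4$, as at least two of them are nonzero. Otherwise $n=3$ and all the $c_i$ lie in $\pm v+E_6(-1)$. Then each $c_i^2$ is negative and congruent to $-4/3$ modulo $2\Z$, so $c_i^2\leq-4/3$ and again $c^2\leq-4$.
\end{proof}

\begin{proposition}\label{prop: K3}
Let $X$ be a projective K3 surface and $j:T_X\hookrightarrow L_n$ a primitive embedding. There are a symplectic automorphism $\sigma_X$ of order $n$ and an isometry $H^2(X,\Z)\simeq\Lambda_n$ which extends $j$ and transforms $\sigma_X^*$ into $r$.
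\end{proposition}

\begin{proof}
By Theorem \ref{thm: lattices}(3), $j$ extends to an isometry $H^2(X,\Z)\simeq\Lambda_n$, by which we identify the two lattices. Then $\ker\nu\subset N_n\subset NS(X)$. As $\ker\nu$ is negative definite, its orthogonal complement $NS(X)^r$ in $NS(X)$ contains a class of positive square. By Lemma \ref{lem: r}(1), no root of $NS(X)$ is orthogonal to the whole of $NS(X)^r$. Avoiding countably many hyperplanes, we find $\kappa\in NS(X)^r\otimes\R$ in the positive cone and orthogonal to no root of $NS(X)$.

Let $w$ be as in Theorem \ref{thm: Torelli}(3). Both $w$ and $r$ are the identity on $T_X$, and $wrw^{-1}$ fixes the K\"ahler class $w(\kappa)$. By Theorem \ref{thm: Torelli}(2), $wrw^{-1}=\sigma_X^*$ for a symplectic automorphism $\sigma_X$ of order $n$. It remains to compose our identification with $w^{-1}$.
\end{proof}

\subsection{The transcendental lattice of the quotient}\label{subsec: norm}

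\begin{proposition}\label{prop: norm}
Let $S$ be a K3 surface or a torus, and $\sigma$ a symplectic automorphism of order $n$ such that the minimal resolution $Y$ of $S/\sigma$ is a K3 surface. Let $\nu$ be the norm map of $\sigma$. Then there is an isometry
\[
T_Y(n)\simeq T_S\cap\nu H^2(S,\Z)
\]
which sends $\omega_Y$ to $\omega_S$.
\end{proposition}

\begin{proof}
We use integral coefficients, and we identify $H_2$ and $H^2$ on $S$ and on $Y$ by Poincar\'e duality. Let $E\subset Y$ be the exceptional divisor and $P\subset H^2(Y)$ the orthogonal complement of its components. The sublattice $P$ is primitive and contains $T_Y$. It is nondegenerate, since the components of $E$ span a negative definite lattice.

Let $S^\circ\subset S$ be the complement of the fixed points and $Y^\circ:=Y\setminus E$, so that $S^\circ\to Y^\circ$ is an unramified covering with group $G=\langle\sigma\rangle$. Removing finitely many points from a real 4-manifold does not change $H_q$ for $q\leq2$. So we have a map
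\[
\pi_*:H_2(S)=H_2(S^\circ)\longrightarrow H_2(Y^\circ)\longrightarrow H_2(Y).
\]

\emph{The image of $\pi_*$ is $P$.} Consider the Cartan--Leray spectral sequence $E^2_{p,q}=H_p(G,H_q(S^\circ))\Rightarrow H_{p+q}(Y^\circ)$, see \cite[VII.7]{Br}. The formulas for the homology of a cyclic group \cite[III.1]{Br} give
\[
E^2_{2,0}=H_2(G,\Z)=0,\qquad E^2_{1,1}=H_1(S)^G/\nu H_1(S)=0,
\]
where $H_1(S)^G=0$ by \eqref{eq: b1}, as $H_1(S)$ is torsion free. Hence the first arrow in the definition of $\pi_*$ is surjective. By Poincar\'e duality the second arrow is the first map of the exact sequence $H^2_c(Y^\circ)\to H^2(Y)\to H^2(E)$. Its image is $P$, because a class in $H^2(E)$ is determined by its degrees on the components of $E$.

\emph{The form on $P$.} Represent $c,c'\in H_2(S)$ by cycles in $S^\circ$ in general position. The intersection points of their images in $Y^\circ$ correspond to the intersection points of $c$ with the $n$ translates of $c'$. Therefore
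\begin{equation}\label{eq: form}
\pi_*c\cdot\pi_*c'=c\cdot\nu c'=\tfrac1n\,\nu c\cdot\nu c' .
\end{equation}
Since $P$ and $H^2(S)$ are nondegenerate, the first equality shows that $\pi_*c'=0$ if and only if $\nu c'=0$. So $\theta(\pi_*c):=\nu c$ defines an isometry $\theta$ from $P(n)$ onto $\nu H^2(S)$.

\emph{The periods.} On $S^\circ$ the form $\omega_S$ is the pull-back of $\omega_Y$, so $\pi_*c\cdot\omega_Y=c\cdot\omega_S$ for all $c$. By \eqref{eq: form} we also have $\pi_*c\cdot\pi_*\omega_S=n\,c\cdot\omega_S$. Hence $\pi_*\omega_S=n\omega_Y$ in $P\otimes\C$, that is, $\theta(\omega_Y)=\omega_S$. It follows that $\theta(T_Y)$ is the smallest primitive sublattice of $\nu H^2(S)$ whose complexification contains $\omega_S$, and this is $T_S\cap\nu H^2(S)$.
\end{proof}

\subsection{Shioda--Inose structures of order 2 and 3}\label{subsec: SI}

\subsubsection{The definition}
We use the definitions of \cite{GP2}, where the structures of order 3 are called generalized.

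\begin{definition}
A \emph{Shioda--Inose structure of order $n$} on a K3 surface $X$ consists of a Kummer pair $(A,\sigma_A)$ of order $n$ and a symplectic automorphism $\sigma_X$ of $X$ of order $n$, such that $T_A\simeq T_X$ and the minimal resolution of $X/\sigma_X$ is isomorphic to $Km_n(A)$.
\end{definition}

\subsubsection{The characterization}
The case $n=3$ of the next theorem, together with Corollaries \ref{cor: family} and \ref{cor: order 2}, is Theorem \ref{thm: intro}. The case $n=2$ is due to Morrison \cite[Theorems 5.7 and 6.3]{Mo}.

\begin{theorem}\label{thm: main}
For a projective K3 surface $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ admits a Shioda--Inose structure of order $n$;
\item $T_X$ embeds primitively in $L_n$;
\item $N_n$ embeds primitively in $NS(X)$;
\item there are an embedding $N_n\hookrightarrow NS(X)$ and an automorphism $\sigma_X$ of order $n$ such that $\sigma_X^*$ permutes cyclically the $n$ copies of $E_8(-1)$ or $E_6(-1)$ in $N_n$.
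\end{enumerate}
If they hold, one can use the same $\sigma_X$ in (1) and (4), with $A$ an Abelian surface and $T_A\simeq T_X$ a Hodge isometry.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The sublattice $H^2(A,\Z)^{\sigma_A}$ is primitive and its complexification contains $\omega_A$. So it contains $T_A\simeq T_X$ as a primitive sublattice, and Proposition \ref{prop: tori}(1) applies.

$(2)\Rightarrow(4)$. This follows from Proposition \ref{prop: K3}, since $N_n=L_n^\perp\subset T_X^\perp=NS(X)$.

$(4)\Rightarrow(3)$. Every embedding of $N_n$ is primitive, its discriminant being 1 or 3.

$(3)\Rightarrow(2)$. The orthogonal complement $L$ of $N_n$ in $H^2(X,\Z)$ is even and contains $T_X$ primitively. For $n=2$ it is unimodular of signature $(3,3)$, so $L\simeq L_2$. For $n=3$ it has signature $(3,1)$ and discriminant $-3$. By Theorem \ref{thm: lattices}(2) it is the sum of $U$ and of an even positive definite lattice of rank 2 and discriminant 3. The only such lattice is $A_2$, so $L\simeq L_3$.

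$(2)\Rightarrow(1)$. Take $\sigma_X$ and the identification $H^2(X,\Z)=\Lambda_n$ from Proposition \ref{prop: K3}, so that $T_X\subset L_n$ and $\sigma_X^*=r$. Let $Y$ be the minimal resolution of $X/\sigma_X$. Proposition \ref{prop: tori}(2) gives a Kummer pair $(A,\sigma_A)$ with $H^2(A,\Z)^{\sigma_A}=L_n$ and $\omega_A=\omega_X$. Then $T_A=T_X$, since each is the smallest primitive sublattice of $L_n$ whose complexification contains this period. In particular $T_A$ has signature $(2,k)$ with $k\leq3$, so $NS(A)$ has signature $(1,3-k)$ and $A$ is projective.

We have $L_n\cap\nu H^2(X,\Z)=nL_n^*$ by Lemma \ref{lem: r}(2). We also have $\nu H^2(A,\Z)=nL_n^*$ by Theorem \ref{thm: lattices}(1), because on $H^2(A,\Z)$ the map $\nu/n$ is the orthogonal projection to $L_n\otimes\Q$. Proposition \ref{prop: norm}, applied to $X$ and to $A$, gives isometries
\begin{equation}\label{eq: comparison}
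T_Y(n)\simeq T_X\cap nL_n^*\simeq T_{Km_n(A)}(n)
\end{equation}
which match the periods. By Theorem \ref{thm: lattices}(3), the Hodge isometry $T_Y\simeq T_{Km_n(A)}$ extends to an isometry $H^2(Y,\Z)\simeq H^2(Km_n(A),\Z)$. The extension still matches the periods, so $Y\simeq Km_n(A)$ by Theorem \ref{thm: Torelli}(1).
\end{proof}

\subsubsection{Consequences in order 3}
For a primitive vector $h\in L_3$ with $h^2>0$, let $M_h$ be the primitive closure of $\Z h\oplus N_3$ in $\Lambda_3$. It has signature $(1,18)$. Let $\mathcal F_h$ be the family of $M_h$-polarized K3 surfaces, whose members are the K3 surfaces $X$ with a marking $H^2(X,\Z)\simeq\Lambda_3$ for which $M_h\subset NS(X)$.

\begin{corollary}\label{cor: family}
The projective K3 surfaces with a Shioda--Inose structure of order 3 are the members of $\bigcup_h\mathcal F_h$. This family has a countable infinity of irreducible components, each of dimension 1.
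\end{corollary}

\begin{proof}
A member of $\mathcal F_h$ is projective, as $h^2>0$, and satisfies condition (3) of Theorem \ref{thm: main}. Conversely, a projective K3 surface which satisfies condition (2) has a marking with $T_X\subset L_3$, by Proposition \ref{prop: K3}. The signatures of these lattices are $(2,k)$ and $(3,1)$, so some primitive $h\in L_3$ with $h^2>0$ is orthogonal to $T_X$. Then $M_h\subset NS(X)$.

The lattice $M_h^\perp=h^\perp\cap L_3$ has signature $(2,1)$, so its period domain
\[
\{[\omega]\in\mathbb P(M_h^\perp\otimes\C):\ \omega^2=0,\ \omega\cdot\bar\omega>0\}
\]
is a union of two discs. By Theorem \ref{thm: Torelli}(1) it parametrizes $\mathcal F_h$, and two points give the same surface exactly when they differ by a change of marking, of which there are countably many. So $\mathcal F_h$ has at most two components, each of dimension 1. Outside a countable set of periods one has $T_X=M_h^\perp$. There are countably many vectors $h$, and they give infinitely many different components: if $h\in U$ and $h^2=2d$, then $M_h^\perp\simeq\langle-2d\rangle\oplus A_2$ has discriminant $-6d$.
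\end{proof}

\begin{corollary}\label{cor: order 2}
A projective K3 surface with a Shioda--Inose structure of order 3 also has one of order 2.
\end{corollary}

\begin{proof}
The lattice $T_X\simeq T_A$ is primitive in $H^2(A,\Z)\simeq L_2$. Apply Theorem \ref{thm: main} with $n=2$.
\end{proof}

\begin{remark}
The lattices $M_h$ are easily listed. Put $h^2=2d$. The projection to $L_3^*$ identifies $M_h/(\Z h\oplus N_3)$ with $(L_3^*\cap\Q h)/\Z h$. So $M_h=\langle2d\rangle\oplus N_3$ unless $h/3\in\pm a+L_3$. In that case $M_h$ is an overlattice of index 3 and $2d/9\in2/3+2\Z$, that is, $d\equiv3\pmod 9$. If $u_1,u_2$ is the standard basis of $U$, the vectors $u_1+du_2$ and $3(a+u_1+ku_2)$, $k\geq0$, realize all these possibilities. The residue $6$ modulo $9$, which is also listed in \cite[Corollary 1.27]{GP2}, therefore contributes no overlattice. This does not affect Theorem \ref{thm: intro}.
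\end{remark}

\section{Examples with Picard number 20 and 19}\label{sec: examples}

Formula \eqref{eq: comparison} computes $T_{Km_3(A)}$ from the embedding $T_X\subset L_3$: one intersects $T_X$ with $3L_3^*=3U\oplus3A_2^*$ and divides the form by 3. Here $3U\simeq U(9)$ and $3A_2^*\simeq A_2(3)$. Embedding $\langle-2\rangle$ in $U$ and $\langle2\rangle$ in $A_2$, we obtain the following table.
\[
\begin{array}{|c|c|c|}
\hline
T_X\simeq T_A & T_X\cap3L_3^* & T_{Km_3(A)}\\
\hline
A_2 & A_2(3) & A_2\\
A_2\oplus\langle-2\rangle & A_2(3)\oplus\langle-18\rangle & A_2\oplus\langle-6\rangle\\
U\oplus\langle2\rangle & U(9)\oplus\langle18\rangle & U(3)\oplus\langle6\rangle\\
\hline
\end{array}
\]
The last column agrees with the lattices found in \cite[Sections 2 and 3]{GP2} by means of elliptic fibrations. In general the embedding cannot be dropped from the formula: Roulleau and Sarti \cite[Theorem 1]{RS} showed that the Hodge structure on $T_A$ does not always determine $Km_3(A)$. This is why, in the proof of Theorem \ref{thm: main}, the automorphisms $\sigma_X$ and $\sigma_A$ are built from the same embedding of $T_X$ in $L_3$.

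\end{document}
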